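\documentclass[11pt,a4paper]{article}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}

\def\P{{\mathbb{P}}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}\,}
\def\dd{\mathrm{d}}
\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}
\def\LL{{\mathcal L}}
\def\CC{{\mathcal C}}
\def\GG{{\mathcal G}}
\def\ex{{\mathsf e}}
\def\one{{\mathbf 1}}
\def\tod{{~\stackrel{d}{\to}~}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\newenvironment{proof}[1][]{\noindent{\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}

\begin{document}

\title{Closing a chain of interacting Brownian particles into a loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a long chain of Brownian particles in three dimensions, joined by $N$
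identical springs that need not be harmonic or convex, and ask when its two ends first
come within distance $a$ of each other. This is the cyclization problem of Wilemski
and Fixman.

For every $a=o(\sqrt N)$ we find the limit law of the closing time and its mean up to
an error $o(N^2)$. Three regimes appear, according to the size of $a\sqrt N$. The
limits depend on the springs only through the mean square bond length. The constant
predicted by the Wilemski--Fixman closure is correct in the first regime and strictly
too large in the other two.
\end{abstract}

\tableofcontents

\section{Introduction and main results}
\subsection{Introduction}

A flexible polymer in a viscous fluid is commonly described by a chain of Brownian
particles joined by springs. Many reactions of such a molecule can start only after two
distant monomers have met. Examples are ring closure, the formation of a hairpin in DNA,
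and the first contacts in a folding protein. The physical and chemical literature on
these reactions is large, and we refer to \cite{TMHT,GBV12} for an overview.

The basic question goes back to Wilemski and Fixman \cite{WF}. A chain with $N$ bonds
starts in equilibrium; how long does it take until its ends are within a \emph{capture
radius} $a$ of each other? The end-to-end vector is not a Markov process, even for
harmonic springs (the Rouse chain), and the two classical approximations disagree. Szabo,
Schulten and Schulten \cite{SSS} replace this vector by a diffusion and obtain a mean time
of order $N^{3/2}/a$. The closure approximation of \cite{WF} treats the chain as being in
conditional equilibrium when its ends meet. It leads to a mean time of order $N^2$ that
does not depend on $a$, see Doi \cite{Doi}.

We answer the question for long chains and for all radii that are small compared with thesize $\sqrt N$ of the coil. For a {\it small radius}, $a\sqrt N\to0$, the closing time is
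asymptotically exponential. Its mean is that of \cite{SSS}, and the closure gives the
exact second-order term, see Theorem~\ref{thm:small}. For an {\it intermediate radius},
where $a\sqrt N$ has a positive finite limit, the chain closes at a rate proportional to
the local time at the origin of a Gaussian process $Z$, see Theorem~\ref{thm:inter}. For a
{\it large radius}, $a\sqrt N\to\infty$, the rescaled closing time converges to the first
zero of $Z$, and $a$ disappears from the result, see Theorem~\ref{thm:large}.
Theorem~\ref{thm:constant} joins the three regimes in a single formula for the mean and
shows that the closure fails in the last two.

We share a heuristic picture with Aurzada, Betz and Lifshits \cite{ABL}, who determine when
a slowly stretched harmonic chain \emph{breaks}. They regard the break as the first success
in a long series of attempts. The success rate is read off from the short-time behaviour of
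the process, an exponential bound on the correlation between past and future decouples the
attempts, and the pulling only makes the rate depend on time. A similar picture fits the
terminal segments of a free chain, with the rest of the chain in the role of the pulling
device. The rate then becomes random. In our proof, which uses Dirichlet forms, the Pickands lemma of
\cite{ABL} has an analogue in a capacity computation, and the correlation bound in
a Poincar\'e inequality.

Most earlier work concerns the Rouse chain. The two approximations were tested against
simulations in \cite{PZS}, and the crossover between them was studied numerically and by
scaling arguments in \cite{CTS,TMHT,GBV13}. Variational bounds related to the closure
appear in \cite{PW}, and its accuracy is examined in \cite{Sok}. Gu\'erin, B\'enichou and
Voituriez \cite{GBV12,GBV13} improved on the closure by means of a Gaussian ansatz for the
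conformation at the closing time, and found that the closure overestimates the mean.
Amitai, Kupka and Holcman \cite{AKH} proposed a mean of the form
${\rm const}\cdot N^{3/2}/a+AN^2$ with a fitted constant $A$. They started from eigenvalue
expansions for small holes \cite{CF}, which hold for fixed $N$ as $a\to0$. Hitting
properties of the continuum string \cite{Fun} were studied in \cite{MT}. As far as we know,
neither the limit law nor the sharp asymptotics of the mean has been proved before as
$N\to\infty$, even for harmonic springs. Our results show in particular that the
coefficient $A$ is not a constant, but a strictly decreasing function of $a\sqrt N$.

Like the Rouse model, our model has no excluded volume and no hydrodynamic interaction.
Both effects are expected to change the exponents, and we prove nothing about them.

Sections~\ref{sec:model} and~\ref{sec:results} contain the definitions and the theorems.
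The tools common to all regimes are developed in Section~\ref{sec:prelim}.
Sections~\ref{sec:small}, \ref{sec:inter} and~\ref{sec:large} then treat one regime each.

\subsection{The model}\label{sec:model}

Let $\Phi:\R^3\to\R$ be smooth and rotation invariant, and assume that for some $c_1,C>0$
\begin{equation}\label{eqn:Phi}
  |\nabla^2\Phi(y)|\le C,\qquad y\cdot\nabla\Phi(y)\ge c_1|y|^2-C,\qquad y\in\R^3 .
\end{equation}
After adding a constant to $\Phi$ and changing the units of length and time, we may assume
that $p_1:=e^{-\Phi}$ is a probability density with covariance matrix $I$. The Rouse chain
corresponds to $\Phi(y)=|y|^2/2+{\rm const}$. Springs with a positive rest length or with
several preferred lengths are also allowed.

The particles $X^0,\dots,X^N\in\R^3$ and the bonds $Y^i:=X^i-X^{i-1}$ evolve according to
\begin{equation}\label{eqn:sde}
  \dd X^i_t=\big(\one_{\{i<N\}}\nabla\Phi(Y^{i+1}_t)-\one_{\{i>0\}}\nabla\Phi(Y^i_t)\big)\,\dd t
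  +\sqrt2\,\dd B^i_t ,
\end{equation}
where the $B^i$ are independent standard Brownian motions in $\R^3$. The initial bonds are
independent with density $p_1$, and independent of the $B^i$. Then the bond process is
stationary and reversible. For $a=a_N>0$, the {\it closing time} is
\[
  \tau:=\inf\{t\ge0:\ |R_t|\le a\},\qquad R:=X^N-X^0=Y^1+\dots+Y^N .
\]
We write $p_n$ for the $n$-fold convolution of $p_1$ and $\varphi_\eps$ for the density of
${\mathcal N}(0,\eps I)$ in $\R^3$. Put
\[
  \gamma:=(2\pi)^{-3/2},\qquad \kappa_N:=8\pi a\sqrt N,\qquad
  t_\ast:=\frac1{8\pi a\,p_N(0)}\sim\frac{N^2}{\gamma\kappa_N}.
\]
For small $a$, the time $t_\ast$ is the prediction of \cite{SSS}.

The limiting objects are the following. Let $U^1,U^2,\dots$ be independent stationary
Ornstein--Uhlenbeck processes in $\R^3$, where $U^k$ has covariance $e^{-\pi^2k^2|t|}I$, and
let
\[
  Z_t:=\sum_{k\ {\rm odd}}\frac{2\sqrt2}{\pi k}\,U^k_t,\qquad
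  r(t):=\frac8{\pi^2}\sum_{k\ {\rm odd}}\frac{e^{-\pi^2k^2|t|}}{k^2}.
\]
The process $Z$ is continuous and stationary, with covariance $r(t)I$. It is the end-to-end
vector of the continuum string. On $[0,\infty)$ the function $r$ is decreasing and convex,
$r(0)=1$, and
\begin{equation}\label{eqn:r}
  1-r(t)\asymp\min(\sqrt t,1),\qquad r(t)<e^{-\pi^2t},\qquad t>0 .
\end{equation}
The local time $L_t:=\lim_{\eps\to0}\int_0^t\varphi_\eps(Z_s)\,\dd s$ exists in $L^2$ and has
a continuous nondecreasing version, see Lemma~\ref{lem:localtime}. With a standard
exponential variable $\ex$ independent of $Z$, we set
\[
  T_\kappa:=\inf\{t:\ \kappa L_t\ge\ex\}\quad(0<\kappa<\infty),\qquad
  T_\infty:=\inf\{t\ge0:\ Z_t=0\}.
\]
Thus $\P(T_\kappa>t)=\E e^{-\kappa L_t}$.

\subsection{Main results}\label{sec:results}

All limits are taken as $N\to\infty$. The regime is determined by the behaviour of $\kappa_N$.

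\paragraph{Small radius regime.}
Here the ends need many relaxation times of the whole chain to find each other. Define
\[
  c(0):=\int_0^\infty\Big((1-r(t)^2)^{-3/2}-1\Big)\,\dd t ,
\]
which is finite by \eqref{eqn:r}. The closure approximation produces this number as the
coefficient of $N^2$, see \cite{WF,Doi}.

\begin{thm}\label{thm:small}
Let $\kappa_N\to0$. Then $\tau/t_\ast\tod\ex$ and
\[
  \E\tau=t_\ast+(c(0)+o(1))\,N^2 .
\]
\end{thm}

No lower bound on $a$ is required, so the ratio of the two terms may grow arbitrarily fast.
We prove the theorem in Section~\ref{sec:small}.

\paragraph{Intermediate regime.}
Now the closing time and the relaxation time have the same order.

\begin{thm}\label{thm:inter}
Let $\kappa_N\to\kappa\in(0,\infty)$. Then $\tau/N^2\tod T_\kappa$ and
\[
  \E\tau=t_\ast+(c(\kappa)+o(1))\,N^2,\qquad
  c(\kappa):=\E T_\kappa-\frac1{\gamma\kappa}.
\]
\end{thm}

The proof is the subject of Section~\ref{sec:inter}.

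\paragraph{Large radius regime.}
This regime includes the physically natural case of a fixed $a$.

\begin{thm}\label{thm:large}
Let $\kappa_N\to\infty$ and $a/\sqrt N\to0$. Then $\tau/N^2\tod T_\infty$ and
\[
  \E\tau=(c(\infty)+o(1))\,N^2,\qquad c(\infty):=\E T_\infty .
\]
\end{thm}

The three results fit together as follows.

\begin{thm}\label{thm:constant}
The function $c$ is finite, positive, continuous and strictly decreasing on $[0,\infty]$.
For every sequence $a=o(\sqrt N)$,
\[
  \E\tau=\frac1{8\pi a\,p_N(0)}+\big(c(8\pi a\sqrt N)+o(1)\big)\,N^2 .
\]
\end{thm}

Hence the value $t_\ast+c(0)N^2$ is correct up to $o(N^2)$ if and only if $a\sqrt N\to0$.
For fixed $a$ it is too large by the factor $c(0)/c(\infty)>1$ in the limit. Both theorems
are proved in Section~\ref{sec:large}.

\paragraph{Ideas of the proofs and possible generalizations.}
On time scales below one, each end moves like a free Brownian particle. It attempts to reach
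a ball of radius $a$, and its success rate is $4\pi a$ times the density of $R$ at the target.
The rates of the two ends add up. The last $n$ bonds forget their past in a time of order
$n^2$. After one success, the expected number of further successes during that time is of
order $a\sqrt n=(\kappa_N/8\pi)\sqrt{n/N}$. If this is small, the attempts decouple, and the
rate may be averaged over these $n$ bonds. Proposition~\ref{prop:rate} makes this precise.

For a small radius we can take $n=N$, and the rate is constant. For an intermediate radius we
take $n\approx\eta N$ with small $\eta$. The rate is then a function of the slow modes of the
chain, which are asymptotically Gaussian, and its time integral approaches $\kappa L_t$. A large
radius is reached by monotonicity in $a$. For this we need to know that the local time starts
to grow at the very first zero of $Z$. As $Z$ is not a Markov process, this needs a separate
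argument, given in Proposition~\ref{prop:support}.

We expect that the same scheme applies to contacts between inner monomers and to chains with
bending rigidity. We do not have a closed formula for $c(\infty)$.

\section{Preliminaries}\label{sec:prelim}

From now on we speed up time by the factor $N^2$ and write $T:=\tau/N^2$. The number $N$ is
assumed to be large. Unless we say otherwise, constants $C$ depend only on $\Phi$.

\subsection{The equilibrium measure and the Dirichlet form}

By \eqref{eqn:Phi}, the density $p_1$ and its first two derivatives have Gaussian decay. We use
two classical facts about it. First, it satisfies a Poincar\'e inequality
$\var g(Y^1)\le C\,\E|\nabla g(Y^1)|^2$, see \cite{BBCG}. Second, the local limit theorem
\cite[Section~19]{BR} holds:
\begin{equation}\label{eqn:llt}
  \sup_x|n^{3/2}p_n(\sqrt n\,x)-\varphi_1(x)|\to0\quad(n\to\infty),\qquad
  \sup_x p_n(x)\le Cn^{-3/2}.
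\end{equation}
The characteristic function of $p_1$ is $O(|\xi|^{-2})$ at infinity, so Fourier inversion also
gives $|\nabla^2p_N|\le CN^{-5/2}$. Since $p_N$ is even,
\begin{equation}\label{eqn:flat}
  |p_N(x)-p_N(0)|\le C|x|^2N^{-5/2}.
\end{equation}

We denote by $\av{\cdot}$ and $\|\cdot\|$ the expectation and the $L^2$ norm with respect to
$p_1^{\otimes N}$. Let $\partial_i$ be the gradient in the $i$-th bond for $1\le i\le N$, and
$\partial_i:=0$ for all other $i$. The gradient in $X^i$ acts on functions of the bonds as
$D_i:=\partial_i-\partial_{i+1}$. Hence the accelerated bond process has the Dirichlet form
\[
  \EE(f,g):=\av{\Gamma(f,g)},\qquad \Gamma(f,g):=N^2\sum_{i=0}^N D_if\cdot D_ig ,
\]
on the Sobolev space $\FF:=H^1(p_1^{\otimes N})$. Its generator is denoted by $\LL_N$, and we
abbreviate $\EE(f):=\EE(f,f)$ and $\Gamma(f):=\Gamma(f,f)$.

\subsection{A decoupling inequality}

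Let $\Pi_nf$ be the result of integrating out the last $n$ bonds in $f$. In particular,
$\Pi_Nf=\av f$.

\begin{lem}\label{lem:dec}
For $f\in\FF$ and $1\le n\le N$ we have $\|f-\Pi_nf\|\le C\,\frac nN\,\EE(f)^{1/2}$.
\end{lem}

\begin{proof}
The Poincar\'e inequality for one bond tensorizes to
$\|f-\Pi_nf\|^2\le C\sum_{i>N-n}\|\partial_if\|^2$. For $i>N-n$, the identity
$\partial_i=\sum_{j=i}^ND_j$ gives $\|\partial_if\|^2\le n\sum_j\|D_jf\|^2=nN^{-2}\EE(f)$.
\end{proof}

The proof only uses the motion of the last $n$ particles. For this motion, with the rest of the
chain frozen, the lemma is equivalent to an exponential bound on the maximal correlation between
past and future, with decay time $Cn^2$ in the original units. In this sense it takes the place
of the decoupling inequality of \cite[Section~2]{ABL}.

\subsection{Variational description of the closing time}

Let $\FF_0$ be the space of $f\in\FF$ that vanish on $\{|R|\le a\}$. This set has a smooth
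boundary and the bond process is elliptic. So $(\EE,\FF_0)$ is the Dirichlet form of the process
killed at time $T$, see \cite[Section~4.4]{FOT}. Consequently, for $s>0$ the function
$u_s(y):=\mathbb E_y\int_0^Te^{-st}\dd t$ is the unique element of $\FF_0$ such that
\begin{equation}\label{eqn:resolvent}
  s\av{u_sf}+\EE(u_s,f)=\av f,\qquad f\in\FF_0 .
\end{equation}
It satisfies $0\le u_s\le1/s$, $\EE(u_s)\le1/s$ and $s\av{u_s}=1-\E e^{-sT}$.

\begin{lem}\label{lem:var}
We have
\begin{equation}\label{eqn:var}
  \E T=\sup_{f\in\FF_0}\big(2\av f-\EE(f)\big)=\sup_{0\ne f\in\FF_0}\frac{\av f^2}{\EE(f)},
\end{equation}
and $\P(T>t)\le\exp(-t/(\E T+C))$ for all $t\ge0$.
\end{lem}

\begin{proof}
By \eqref{eqn:resolvent}, $\av{u_s}=\sup_{f\in\FF_0}(2\av f-s\|f\|^2-\EE(f))$. Letting
$s\downarrow0$ gives the first equality, and optimizing over multiples of $f$ gives the second.
Together with Lemma~\ref{lem:dec} for $n=N$, this shows that
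$\|f\|^2\le(\E T+C)\,\EE(f)$ on $\FF_0$. So the killed semigroup has $L^2$ norm at most
$\exp(-t/(\E T+C))$.
\end{proof}

The tail bound is a version of an inequality of Aldous and Brown \cite{AB}.

\subsection{The success rate of the attempts}

In this subsection $a\le1$. We use a cut-off of the kind that is standard for small holes, cf.\
\cite{CM}. Fix a smooth radial function $\chi:\R^3\to[0,1]$ that equals $1$ for $|x|\le1$ and $0$
for $|x|\ge2$, and put
\[
  w(x):=\min(1,a/|x|)\,\chi(x),\qquad h:=1-w(R)\in\FF_0 .
\]
Let $\sigma_a$ be the uniform probability measure on the sphere $\{|x|=a\}$. In the sense of
distributions,
\begin{equation}\label{eqn:laplace}
  \Delta w=-4\pi a\,\sigma_a+a\psi,
\end{equation}
where $\psi$ is smooth, compactly supported and independent of $a$. Direct integration gives
\begin{equation}\label{eqn:w}
\begin{gathered}
  \int(w+|\nabla w|)\le Ca,\qquad \int(w^2+|x|^2|\nabla w|^2)\le Ca^2,\\
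  \int|\nabla w|^2=4\pi a+O(a^2).
\end{gathered}
\end{equation}
For $1\le n\le N$ define
\[
  g_n:=(\sigma_a*p_n)(Y^1+\dots+Y^{N-n}),\qquad g_n':=(\sigma_a*p_n)(Y^{n+1}+\dots+Y^N),
\]
and $W_{N,n}:=\frac12N^{3/2}(g_n+g_n')$. The function $\kappa_NW_{N,n}$ will be the success rate
averaged over terminal segments of length $n$. Its mean
\[
  \theta:=\kappa_N\av{W_{N,n}}=8\pi aN^2(\sigma_a*p_N)(0)
\]
does not depend on $n$. By \eqref{eqn:llt} and \eqref{eqn:flat},
\begin{equation}\label{eqn:theta}
  \theta\sim\gamma\kappa_N,\qquad N^2/\theta=t_\ast(1+O(a^2/N))=t_\ast+O(a\sqrt N).
\end{equation}
As $h$ depends only on $R$, we have $D_ih=0$ for $0<i<N$. Therefore
\begin{equation}\label{eqn:Gammah}
  \Gamma(h,f)=-N^2\,\nabla w(R)\cdot(\partial_1f+\partial_Nf).
\end{equation}
In particular, \eqref{eqn:llt}, \eqref{eqn:flat} and \eqref{eqn:w} yield
\begin{equation}\label{eqn:h}
  \EE(h)=2N^2\!\int|\nabla w|^2p_N=\theta\,(1+O(a)),\qquad
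  \av{1-h}+\av{|\nabla w(R)|}\le CaN^{-3/2}.
\end{equation}

The next estimate is the core of the paper.

\begin{prop}\label{prop:rate}
For $a\le1$, $1\le n\le N$ and $f\in\FF_0$,
\[
  \big|\EE(h,f)-\kappa_N\av{W_{N,n}f}\big|\le C\kappa_N\,(n/N)^{1/4}\,\EE(f)^{1/2}.
\]
\end{prop}

\begin{proof}
{\it Step 1: A single attempt.}
Fix the first $N-1$ bonds, call their sum $z$, and integrate in $y=Y^N$. Below, $w$ and $\psi$
are evaluated at $z+y$. We integrate by parts twice. The surface term in \eqref{eqn:laplace} does
not contribute, because $f$ vanishes on the sphere. Thus
\begin{align*}
  -\int\nabla w\cdot\partial_Nf\;p_1\,\dd y
  &=\int f\,(a\psi\,p_1+\nabla w\cdot\nabla p_1)\,\dd y\\
  &=\int f\,q\;p_1\,\dd y+\int w\,\partial_Nf\cdot\nabla\Phi\;p_1\,\dd y,
\end{align*}
where $q:=a\psi(R)-w(R)\,(\Delta p_1/p_1)(Y^N)$. Given $Y^N$, the density of $R$ is at most
$CN^{-3/2}$. Hence, by \eqref{eqn:w},
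\[
  \|q\|+\|w(R)\nabla\Phi(Y^N)\|\le CaN^{-3/4}.
\]
Moreover, \eqref{eqn:laplace} and the symmetry of $p_1$ give
\[
  \Pi_1q=\int(a\psi-\Delta w)(z+y)\,p_1(y)\,\dd y=4\pi a\,g_1 .
\]
Now use $\av{f(q-\Pi_1q)}=\av{(f-\Pi_1f)q}$, Lemma~\ref{lem:dec} with $n=1$, and
$\|\partial_Nf\|\le N^{-1}\EE(f)^{1/2}$. We obtain
\begin{equation}\label{eqn:attempt}
  \big|-\av{\nabla w(R)\cdot\partial_Nf}-4\pi a\av{fg_1}\big|\le CaN^{-7/4}\,\EE(f)^{1/2}.
\end{equation}

{\it Step 2: Decoupling.}
For $j\le j'$ we have $g_{j'}=\Pi_{j'}g_j$. By \eqref{eqn:llt},
\[
  \|g_j\|^2\le\av{g_j}\sup g_j\le CN^{-3/2}j^{-3/2}.
\]
If $j\le j'\le\min(2j,N)$, Lemma~\ref{lem:dec} therefore gives
\[
  |\av{f(g_j-g_{j'})}|=|\av{(f-\Pi_{j'}f)\,g_j}|\le Cj^{1/4}N^{-7/4}\,\EE(f)^{1/2}.
\]
Summing along $1,2,4,\dots,n$, where the last step may be shorter, we get
\begin{equation}\label{eqn:dyadic}
  |\av{f(g_1-g_n)}|\le Cn^{1/4}N^{-7/4}\,\EE(f)^{1/2}.
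\end{equation}

{\it Step 3: Adding the two ends.}
Reversing the order of the bonds shows that \eqref{eqn:attempt} and \eqref{eqn:dyadic} also hold
with $\partial_1$ and $g_n'$ in place of $\partial_N$ and $g_n$. Insert all four bounds into
\eqref{eqn:Gammah}. The main term is $4\pi aN^2\av{f(g_n+g_n')}=\kappa_N\av{W_{N,n}f}$, and the
error is at most $Ca(nN)^{1/4}\EE(f)^{1/2}$, as claimed.
\end{proof}

Dyadic replacement schemes like the one in Step~2 are familiar from particle systems, see
\cite{GJ}.

For $n=N$ we have $\kappa_NW_{N,N}=\theta$, and the proposition gives
$\theta|\av f|\le(\EE(h)^{1/2}+C\kappa_N)\EE(f)^{1/2}$. By \eqref{eqn:var}, \eqref{eqn:theta} and
\eqref{eqn:h},
\begin{equation}\label{eqn:meanbound}
  \E T\le C(1+1/\kappa_N).
\end{equation}
Since $T$ decreases in $a$, this bound holds for $a>1$ as well.

\subsection{The slow modes}

For $1\le k\le N$ let
\[
  b^k_i:=\sqrt{\frac2{N+1}}\,\sin\frac{\pi ki}{N+1},\qquad
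  \lambda_{k,N}:=4N^2\sin^2\frac{\pi k}{2(N+1)}\to\pi^2k^2 .
\]
The vectors $b^k$ are orthonormal eigenvectors of the discrete Laplacian with the boundary
conditions $b^k_0=b^k_{N+1}=0$. Define
\[
  U^k_N:=\sum_{i=1}^Nb^k_iY^i,\qquad \Xi^k_N:=\sum_{i=1}^Nb^k_i\big(\nabla\Phi(Y^i)-Y^i\big).
\]
With $l,l'$ denoting coordinates in $\R^3$, summation by parts gives
\begin{equation}\label{eqn:modes}
  \LL_NU^k_N=-\lambda_{k,N}(U^k_N+\Xi^k_N),\qquad
  \Gamma(U^k_{N,l},U^{k'}_{N,l'})=\lambda_{k,N}\delta_{kk'}\delta_{ll'} .
\end{equation}
The term $\Xi^k_N$ vanishes for the Rouse chain. In general it is negligible in a weak sense,
which is a form of the Boltzmann--Gibbs principle, cf.\ \cite{Zhu}. The following short proof
combines a Stein kernel \cite{CFP} with an averaging device similar to that of \cite{GJS}.

\begin{lem}\label{lem:BG}
For all $k$ and $f\in\FF$ we have $|\av{f\,\Xi^k_N}|\le CN^{-1/3}\big(\|f\|+\EE(f)^{1/2}\big)$.
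\end{lem}

\begin{proof}
Let $\zeta$ be one coordinate of $\nabla\Phi(y)-y$. Integration by parts and the normalization of
$p_1$ show that $\zeta$ is orthogonal in $L^2(p_1)$ to constants and to linear functions. By the
Poincar\'e inequality and the Riesz theorem, there is a vector field $\Psi\in L^2(p_1)$ such that
$\int\zeta g\,p_1=\int\Psi\cdot\nabla g\;p_1$ for all $g\in H^1(p_1)$. Taking $g$ linear shows that
$\Psi$ has mean zero. The corresponding coordinate of $\av{f\,\Xi^k_N}$ equals
\[
  \sum_{i=1}^Nb^k_i\,\av{\partial_if\cdot\Psi(Y^i)} .
\]
Fix $\ell\ge1$ and put $\bar\partial_i:=\ell^{-1}\sum_{j=i+1}^{i+\ell}\partial_j$. Then
$|\partial_if-\bar\partial_if|\le\sum_{j=i}^{i+\ell-1}|D_jf|$, and so
$\sum_i\|\partial_if-\bar\partial_if\|^2\le(\ell/N)^2\EE(f)$. Replacing $\partial_i$ by
$\bar\partial_i$ in the sum above thus costs at most $C(\ell/N)\EE(f)^{1/2}$. After an integration
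by parts in $Y^j$, the new sum becomes
\[
  \Big\langle f\;\frac1\ell\sum_{i=1}^N\ \sum_{i<j\le\min(i+\ell,N)}
  b^k_i\,\nabla\Phi(Y^j)\cdot\Psi(Y^i)\Big\rangle .
\]
Both $\nabla\Phi$ and $\Psi$ are centered, so the terms of the double sum are orthogonal. The last
expression is therefore bounded by $C\ell^{-1/2}\|f\|$. Choose $\ell=\lceil N^{2/3}\rceil$.
\end{proof}

For the limiting Markov process $(U^k)_{k\ge1}$ we use the notation $\av\cdot_\circ$,
$\|\cdot\|_\circ$, $\EE_\circ$, $\LL$ and $P_t$ for the stationary mean, the $L^2$ norm, the
Dirichlet form, the generator and the semigroup. Its spectral gap is $\pi^2$. We put
\[
  Gf:=\int_0^\infty(P_tf-\av f_\circ)\,\dd t .
\]
Let $\CC$ be the class of smooth functions of finitely many $U^k$ that are bounded together with
all their derivatives. If $\phi^*$ is bounded and lies in the domain of $\LL$, then
\begin{equation}\label{eqn:core}
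  \phi:=P_\delta\,\E[\phi^*\,|\,U^1,\dots,U^K]
\end{equation}
belongs to $\CC$. It has the same mean as $\phi^*$, and neither its supremum norm nor its energy is
larger. Both operations in \eqref{eqn:core} commute with $\LL$. Hence $\phi\to\phi^*$ and
$\LL\phi\to\LL\phi^*$ in $L^2$ as $K\to\infty$ and $\delta\to0$.

For a function $\phi$ of finitely many modes we write $\phi_N:=\phi(U^1_N,U^2_N,\dots)$.

\begin{lem}\label{lem:slow}
Let $\phi\in\CC$. Then $\Gamma(\phi_N)\le C_\phi$,
$|\partial_1\phi_N|+|\partial_N\phi_N|\le C_\phi N^{-3/2}$ and $\EE(\phi_N)\to\EE_\circ(\phi)$.
Furthermore, uniformly in $f\in\FF$,
\[
  \big|\EE(\phi_N,f)+\av{(\LL\phi)_Nf}\big|\le o(1)\,\big(\|f\|+\EE(f)^{1/2}\big).
\]
\end{lem}

\begin{proof}
The first three claims follow from \eqref{eqn:modes}, the bound $|b^k_1|+|b^k_N|\le CkN^{-3/2}$ and
the central limit theorem. Again by \eqref{eqn:modes},
\[
  \LL_N\phi_N=\sum_k\lambda_{k,N}\big((\Delta_k\phi)_N-(U^k_N+\Xi^k_N)\cdot(\nabla_k\phi)_N\big).
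\]
Without the terms containing $\Xi^k_N$, this differs from $(\LL\phi)_N$ by $o(1)$ in $L^2$. For the
remaining terms, apply Lemma~\ref{lem:BG} to the coordinates of $f\,(\nabla_k\phi)_N$.
\end{proof}

\subsection{The limiting rate and the local time}

Let $e_k(x):=\sqrt2\sin(\pi kx)$. For an interval $J\subset[0,1]$ put
$\xi_t(J):=\sum_k(\one_J,e_k)\,U^k_t$, where $(\cdot,\cdot)$ is the scalar product of $L^2[0,1]$.
Then $Z_t=\xi_t([0,1])$. For $0<\eta<1$ define
\[
  W_\eta:=\tfrac12\big(\varphi_\eta(\xi([0,1-\eta]))+\varphi_\eta(\xi([\eta,1]))\big),\qquad
  \av{W_\eta}_\circ=\gamma .
\]
Let $a\le1$ and $n=\lceil\eta N\rceil$. By \eqref{eqn:llt} and the central limit theorem, for every $K$,
\begin{equation}\label{eqn:clt}
  (U^1_N,\dots,U^K_N,W_{N,n})\tod(U^1,\dots,U^K,W_\eta).
\end{equation}
For fixed $\eta$, all moments of these variables are bounded uniformly in $N$.

\begin{lem}\label{lem:localtime}
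As $\eps,\eta\to0$, the integrals $\int_0^t\varphi_\eps(Z_s)\dd s$ and $\int_0^tW_\eta(s)\dd s$
converge in $L^2$ to the same limit $L_t$, which has a continuous nondecreasing version. Moreover,
\begin{equation}\label{eqn:c0}
  \gamma^{-2}\av{W_\eta\,GW_\eta}_\circ\to c(0).
\end{equation}
\end{lem}

\begin{proof}
Both integrands are built from terms $\varphi_\eps(\xi_s(J))$ with $|J|+\eps\ge1$, where
$J\uparrow[0,1]$ and $\eps\to0$. Let $H_t$ be the heat semigroup on $[0,1]$ with Dirichlet boundary
conditions. For two such terms, a Gaussian integration gives
\[
  \E\big[\varphi_\eps(\xi_0(J))\,\varphi_{\eps'}(\xi_t(J'))\big]
  =\gamma^2\Big((|J|+\eps)(|J'|+\eps')-(\one_J,H_t\one_{J'})^2\Big)^{-3/2}.
\]
The heat kernel is positive, so $0\le(\one_J,H_t\one_{J'})\le(1,H_t1)=r(t)$. Hence the right-hand
side is at most $\gamma^2(1-r(t)^2)^{-3/2}$, and it converges to this value. The bound is of order
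$t^{-3/4}$ near zero. Dominated convergence now gives the Cauchy property in $L^2$ and the equality
of the limits. It also gives $\E(L_t-L_s)^2\le C|t-s|^{5/4}$ for $|t-s|\le1$, so Kolmogorov's
criterion applies. For the terms of $W_\eta$ we have $|J|+\eta=1$. Therefore
$0\le\gamma^{-2}\av{W_\eta P_tW_\eta}_\circ-1\le(1-r(t)^2)^{-3/2}-1$, and \eqref{eqn:c0} follows by
dominated convergence too.
\end{proof}

For background on local times of Gaussian processes we refer to \cite{GH}.

\section{The case of a small capture radius}\label{sec:small}

In this section we prove Theorem~\ref{thm:small}. We have $\kappa_N\to0$, and hence $a\to0$ and
$\theta\to0$.

\subsection{Limit theorem for $\tau$}

Fix $\lambda>0$, put $s:=\lambda\theta$, and take $f=h$ in \eqref{eqn:resolvent}. By
Proposition~\ref{prop:rate} with $n=N$,
\[
  \EE(u_s,h)=\theta\av{u_s}+O(\kappa_Ns^{-1/2})=\theta\av{u_s}+o(1).
\]
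Since $0\le su_s\le1$, relation \eqref{eqn:h} gives $s\av{u_sh}=s\av{u_s}+o(1)$ and $\av h\to1$.
Thus $(s+\theta)\av{u_s}\to1$, which means that
\[
  \E e^{-\lambda\theta T}=1-s\av{u_s}\to\frac1{1+\lambda}.
\]
So $\theta T\tod\ex$. By \eqref{eqn:theta}, this is the first assertion of the theorem.

\subsection{Two-term expansion of the mean}

{\it Step 1: Separating the leading term.}
Write $f=h/\theta+v$ with $v\in\FF_0$ in \eqref{eqn:var}. We get
\[
  \E T=\frac{2\av h}\theta-\frac{\EE(h)}{\theta^2}+\sup_{v\in\FF_0}\big(2\Lambda(v)-\EE(v)\big),
  \qquad \Lambda(v):=\av v-\frac{\EE(h,v)}\theta .
\]
By \eqref{eqn:h}, the first two terms add up to $1/\theta+O(a/\theta)=1/\theta+O(N^{-1/2})$. The
supremum equals $|\Lambda|^2$, where $|\Lambda|$ is the norm of the functional $\Lambda$ on the space
$\FF_0$ equipped with the norm $\EE^{1/2}$. In view of \eqref{eqn:theta}, it remains to prove that
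$|\Lambda|^2\to c(0)$.

{\it Step 2: Reduction to the slow modes.}
Fix $\eta\in(0,1)$ and let $n=\lceil\eta N\rceil$. Put
\[
  F^{(N)}:=1-\frac{W_{N,n}}{\av{W_{N,n}}},\qquad F:=1-\frac{W_\eta}\gamma .
\]
Proposition~\ref{prop:rate} and \eqref{eqn:theta} give
\begin{equation}\label{eqn:Lambda1}
  |\Lambda(v)-\av{F^{(N)}v}|\le C\eta^{1/4}\,\EE(v)^{1/2},\qquad v\in\FF_0 .
\end{equation}
The bounded function $\phi^*:=\int_0^tP_sF\,\dd s$ satisfies $-\LL\phi^*=F-P_tF$. Taking $t$ large
and using \eqref{eqn:core}, we find $\phi\in\CC$ with $\|F+\LL\phi\|_\circ\le\eta$. Up to a constant,
$\phi-GF$ equals $-G(F+\LL\phi)$. So the spectral gap gives
\begin{equation}\label{eqn:energy}
  \big|\EE_\circ(\phi)^{1/2}-\av{F\,GF}_\circ^{1/2}\big|\le\eta .
\end{equation}
By \eqref{eqn:clt}, $\|F^{(N)}+(\LL\phi)_N\|\le2\eta$ for large $N$. Since $F^{(N)}$ is centered,
$\av{F^{(N)}v}=\av{F^{(N)}(v-\av v)}$. We apply Lemma~\ref{lem:slow} to $v-\av v$, bound
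$\|v-\av v\|$ by Lemma~\ref{lem:dec}, and combine the result with \eqref{eqn:Lambda1}. For large $N$,
this yields
\begin{equation}\label{eqn:Lambda2}
  |\Lambda(v)-\EE(\phi_N,v)|\le C\eta^{1/4}\,\EE(v)^{1/2},\qquad v\in\FF_0 .
\end{equation}

{\it Step 3: Computation of the norm.}
The norm of $v\mapsto\EE(\phi_N,v)$ on $\FF_0$ is at most $\EE(\phi_N)^{1/2}$. The choice
$v=h\phi_N$ shows that it is at least $\EE(\phi_N)^{1/2}-o(1)$, because
\[
  \EE(\phi_N-h\phi_N)^{1/2}\le C_\phi\big(\EE(h)^{1/2}+\|1-h\|\big)\to0
\]
by Lemma~\ref{lem:slow} and \eqref{eqn:h}. Now \eqref{eqn:energy} and \eqref{eqn:Lambda2} give
\[
  \limsup_{N\to\infty}\Big||\Lambda|-\av{F\,GF}_\circ^{1/2}\Big|\le C\eta^{1/4}.
\]
Finally, $\av{F\,GF}_\circ=\gamma^{-2}\av{W_\eta\,GW_\eta}_\circ\to c(0)$ as $\eta\to0$, by
\eqref{eqn:c0}. This completes the proof of Theorem~\ref{thm:small}.

\section{Intermediate regime}\label{sec:inter}

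\subsection{Result for the limiting model}

We first study the mean of $T_\kappa$. The representation below is of Birman--Schwinger type. The
closure approximation amounts to replacing the measure $\varrho$ by a point mass at its mean.

\begin{prop}\label{prop:stieltjes}
There is a compactly supported probability measure $\varrho$ on $[0,\infty)$, with mean $c(0)$ and
positive variance, such that
\begin{equation}\label{eqn:stieltjes}
  \E T_\kappa=\Big(\int\frac{\varrho(\dd y)}{(\gamma\kappa)^{-1}+y}\Big)^{-1},\qquad 0<\kappa<\infty .
\end{equation}
The function $c$ is continuous and strictly decreasing on $[0,\infty)$.
\end{prop}

\begin{proof}
{\it Step 1: A bounded rate.}
Let $0<\eps\le1$, $V:=\varphi_\eps(Z)$ and $\bar V:=\av V_\circ$, so that $\bar V\to\gamma$ as
$\eps\to0$. Let $\nu$ be the probability measure with density $V/\bar V$ with respect to the
stationary law. The operator $Bf:=G(Vf)/\bar V$ is self-adjoint and nonnegative on $L^2(\nu)$.

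Its norm is bounded uniformly in $\eps$. Indeed, given all $U^k_0$, the vector $Z_t$ is Gaussian with
covariance $(1-r(2t))I$. Hence $P_tV\le Ct^{-3/4}$ for $t\le1$, and by symmetry of $P_t$,
\[
  \av{Vf\,P_t(Vf)}_\circ\le\av{Vf^2\,P_tV}_\circ\le Ct^{-3/4}\av{Vf^2}_\circ .
\]
By the spectral gap, $G\le2\int_0^1P_t\,\dd t$ as quadratic forms, and the claim follows. Thus the
spectral measure $\varrho_\eps$ of $B$ for the vector $1$ is a probability measure on a fixed interval
$[0,C]$.

The form $Q(f):=\EE_\circ(f)+\kappa\av{Vf^2}_\circ$ is coercive, since $\LL$ has a spectral gap and $V$
is bounded with $\bar V>0$. Let $u$ solve $(-\LL+\kappa V)u=1$. By the Feynman--Kac formula,
\[
  m_\eps:=\av u_\circ=\int_0^\infty\E\exp\Big(-\kappa\int_0^t\varphi_\eps(Z_s)\,\dd s\Big)\,\dd t .
\]
Averaging the equation for $u$ gives $\kappa\bar V\,\nu(u)=1$, and applying $G$ to it gives
$u=m_\eps-\kappa\bar V\,Bu$. Consequently $u=m_\eps(1+\kappa\bar VB)^{-1}1$ and
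\begin{equation}\label{eqn:meps}
  m_\eps=\Big(\int\frac{\varrho_\eps(\dd y)}{(\kappa\bar V)^{-1}+y}\Big)^{-1}.
\end{equation}

{\it Step 2: Passing to the limit.}
By \eqref{eqn:meps}, $m_\eps$ is bounded in $\eps$. As in Lemma~\ref{lem:var}, we have
$\|f\|_\circ^2\le(m_\eps+1)Q(f)$. So the integrand in the formula for $m_\eps$ is at most
$\exp(-t/(m_\eps+1))$. Lemma~\ref{lem:localtime} and dominated convergence give $m_\eps\to\E T_\kappa$.
Hence every weak limit point $\varrho$ of $(\varrho_\eps)$ satisfies \eqref{eqn:stieltjes}. With
$r_\eps:=r/(1+\eps)$, the mean of $\varrho_\eps$ is
\[
  \nu(B1)=\int_0^\infty\big((1-r_\eps(t)^2)^{-3/2}-1\big)\,\dd t\to c(0).
\]

{\it Step 3: The variance is positive.}
The variance of $\varrho_\eps$ equals $\var_\nu(B1)$. Let $S$ be the square of the first coordinate of
$U^1$. Under $\nu$ this coordinate is centered Gaussian with variance at most one, so $\var_\nu S\le2$.
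Let $\tilde Z_0,\tilde Z_t$ be obtained from $Z_0,Z_t$ by adding independent ${\mathcal N}(0,\eps I)$
vectors. With $S$ evaluated at time zero,
\[
  \cov_\nu(S,B1)=\int_0^\infty
  \frac{\E[S\,|\,\tilde Z_0=\tilde Z_t=0]-\E[S\,|\,\tilde Z_0=0]}{(1-r_\eps(t)^2)^{3/2}}\,\dd t .
\]
The numerator is a difference of two conditional variances. By Gaussian regression and
\eqref{eqn:r}, it equals
\[
  -\frac8{\pi^2}\,\frac{(e^{-\pi^2t}-r_\eps(t))^2}{(1+\eps)(1-r_\eps(t)^2)}
  \le-\frac4{\pi^2}\,\big(e^{-\pi^2t}-r(t)\big)^2<0 .
\]
So $\cov_\nu(S,B1)$ is bounded away from zero, uniformly in $\eps$. By the Cauchy--Schwarz inequality,
the same is true for $\var_\nu(B1)$. Hence $\varrho$ has positive variance.

{\it Step 4: Monotonicity.}
Put $M(z):=\big(\int(z+y)^{-1}\varrho(\dd y)\big)^{-1}$ for $z>0$. Then $c(\kappa)=M(z)-z$ at
$z=(\gamma\kappa)^{-1}$. Since $\varrho$ is not a point mass,
\[
  M'(z)=\frac{\int(z+y)^{-2}\varrho(\dd y)}{\big(\int(z+y)^{-1}\varrho(\dd y)\big)^2}>1 .
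\]
An expansion in $1/z$ shows that $M(z)-z\to\int y\,\varrho(\dd y)=c(0)$ as $z\to\infty$. This proves
the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inter}}

\subsubsection{Limit theorem for $\tau$}

Fix $s>0$ and $\eta\in(0,1)$, and put $n=\lceil\eta N\rceil$ and $u:=u_s$. In this proof the constants
in $O(\cdot)$ may depend on $s$ and $\kappa$, but not on $\eta$. The terms $o(1)$ tend to zero as
$N\to\infty$ for fixed $\eta$.

{\it Step 1: The test function.}
Let $\phi^*:=(s-\LL+\kappa W_\eta)^{-1}1$. Then $0\le\phi^*\le1/s$, $\EE_\circ(\phi^*)\le1/s$ and
\begin{equation}\label{eqn:phistar}
  \av{\phi^*}_\circ=\int_0^\infty e^{-st}\,\E\exp\Big(-\kappa\int_0^tW_\eta(t')\,\dd t'\Big)\,\dd t .
\end{equation}
By \eqref{eqn:core}, there is $\phi\in\CC$ with the same mean and the same two bounds such that
\begin{equation}\label{eqn:approx}
  \|(s-\LL+\kappa W_\eta)\phi-1\|_\circ\le\eta .
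\end{equation}
We take $f=h\phi_N$ in \eqref{eqn:resolvent}. The product rule gives
\begin{equation}\label{eqn:identity}
  \av{h\phi_N}=s\av{uh\phi_N}+\EE(\phi_N,uh)+\EE(h,u\phi_N)-2\av{u\,\Gamma(h,\phi_N)} .
\end{equation}

{\it Step 2: Evaluation of the terms.}
By \eqref{eqn:Gammah}, \eqref{eqn:h} and Lemma~\ref{lem:slow}, the last term is at most
$C_\phi s^{-1}a/N=o(1)$ in absolute value.

The functions $u$ and $h$ are bounded and have bounded energy. Hence $\EE(uh)=O(1)$, and
Lemma~\ref{lem:slow} gives
\[
  \EE(\phi_N,uh)=-\av{uh\,(\LL\phi)_N}+o(1).
\]

Next, $\EE(u\phi_N)^{1/2}\le s^{-1}(\EE(u)^{1/2}+\EE(\phi_N)^{1/2})\le3s^{-3/2}$ for large $N$. This
bound does not depend on $\eta$. So Proposition~\ref{prop:rate} gives
\[
  \EE(h,u\phi_N)=\kappa_N\av{u\,W_{N,n}\,\phi_N}+O(\eta^{1/4}).
\]

Finally, $\|1-h\|\to0$ by \eqref{eqn:h}, so the remaining factors $h$ may be replaced by $1$. Thus
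\eqref{eqn:identity} becomes
\[
  \av{\phi_N}=\big\langle u\,\big(s\phi_N-(\LL\phi)_N+\kappa_NW_{N,n}\phi_N\big)\big\rangle
  +O(\eta^{1/4})+o(1).
\]

{\it Step 3: Conclusion.}
By \eqref{eqn:clt} and \eqref{eqn:approx}, the factor multiplying $u$ differs from $1$ by at most
$\eta+o(1)$ in $L^2$. Moreover, $\av{\phi_N}\to\av{\phi^*}_\circ$. Therefore
\[
  \limsup_{N\to\infty}\big|\av{u_s}-\av{\phi^*}_\circ\big|=O(\eta^{1/4}).
\]
We let $\eta\to0$ in \eqref{eqn:phistar} and use Lemma~\ref{lem:localtime}. This gives
$\av{u_s}\to\int_0^\infty e^{-st}\,\P(T_\kappa>t)\,\dd t$, that is, $\E e^{-sT}\to\E e^{-sT_\kappa}$.
Since $T_\kappa$ is finite by Proposition~\ref{prop:stieltjes}, we conclude that $T\tod T_\kappa$.

\subsubsection{Convergence of the mean}

By \eqref{eqn:meanbound} and Lemma~\ref{lem:var}, the variables $T$ have uniformly exponential tails.
Hence $\E T\to\E T_\kappa$. As $t_\ast/N^2\to(\gamma\kappa)^{-1}$, the proof of
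Theorem~\ref{thm:inter} is complete.

\section{The case of a large capture radius}\label{sec:large}

\subsection{Result for the limiting model}

We show that $Z$ cannot touch the origin without accumulating local time. The idea of finding a good
scale near \emph{every} instant is due to Talagrand \cite{Tal}, who used it for a covering argument.
Here it is combined with the Lebesgue density theorem.

\begin{prop}\label{prop:support}
Almost surely, $T_\kappa\downarrow T_\infty$ as $\kappa\uparrow\infty$.
\end{prop}

\begin{proof}
Clearly $T_\kappa\downarrow\inf\{t:L_t>0\}$. Also $L_t=0$ for $t<T_\infty$, because
$\varphi_\eps\to0$ uniformly outside any neighbourhood of the origin. So it suffices to prove that, for
fixed $0<t<t'$,
\begin{equation}\label{eqn:support}
  \P(T_\infty\le t,\ L_{t'}=0)=0 .
\end{equation}

{\it Step 1: Occupation densities.}
Let $(\GG_s)$ be the filtration generated by all $U^k$. For $0<s'-s\le1$, the conditional density of
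$Z_{s'}-Z_s$ given $\GG_s$ is at most $C(s'-s)^{-3/4}$. Hence, for $J=[t_0,t_0+\delta]$ with
$\delta\le1$,
\[
  \E\Big[\iint_{J^2}\varphi_\eps(Z_{s'}-Z_s)\,\dd s\,\dd s'\;\Big|\;\GG_{t_0}\Big]\le C\delta^{5/4}.
\]
The double integral is the squared $L^2(\R^3)$ norm of the occupation measure of $Z$ on $J$, convolved
with $\varphi_{\eps/2}$. By Plancherel's theorem and monotone convergence, this measure has a density
$\rho_J$, and
\begin{equation}\label{eqn:occupation}
  \E\Big[\int\rho_J^2\;\Big|\;\GG_{t_0}\Big]\le C\delta^{5/4}.
\end{equation}

{\it Step 2: Good scales.}
Fix $t_0\ge0$ and $n\ge1$. For $n<j\le2n$ put
\[
  \delta_j:=2^{-j},\qquad J_j:=[t_0+\delta_j,t_0+2\delta_j],\qquad
  \omega_j:=\delta_j^{-1/4}\sup_{0\le s\le2\delta_j}|Z_{t_0+s}-Z_{t_0}| .
\]
Call $j$ \emph{good} for $t_0$ if $\int\rho_{J_j}^2\le A\delta_j^{5/4}$ and $\omega_j\le A$, where $A$
is a large constant. If no $j$ is good, then one of the two conditions fails for at least $n/2$ indices.

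The intervals $J_j$ do not overlap. By \eqref{eqn:occupation}, Markov's inequality and successive
conditioning, the first condition fails $n/2$ times with probability at most $2^n(C/A)^{n/2}$.

If the second condition fails $n/2$ times, then $\sum_j\omega_j\ge An/2$. This sum is the supremum of
the centered Gaussian variables
\[
  \sum_j\delta_j^{-1/4}\,v_j\cdot(Z_{t_0+s_j}-Z_{t_0}),\qquad |v_j|=1,\quad 0\le s_j\le2\delta_j .
\]
By \eqref{eqn:r} and Dudley's entropy bound, $\E\sum_j\omega_j\le Cn$. For $s\le s'$, the covariance of
a coordinate of $Z_s-Z_0$ with the same coordinate of $Z_{s'}-Z_0$ is
\[
  1-r(s)+r(s'-s)-r(s')\in[0,\,2(1-r(s))],
\]
because $r$ is decreasing and convex. So the $j$-th and $j'$-th summands have covariance at most
$C2^{-|j-j'|/4}$ in absolute value, and each of the Gaussian variables has variance at most $Cn$. A
Gaussian supremum with variances at most $v^2$ exceeds its mean by $x$ with probability at most
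$e^{-x^2/(2v^2)}$; see \cite{Lif} for this inequality and for Dudley's bound. Hence
$\P(\sum_j\omega_j\ge An/2)\le\exp(-(A/2-C)^2n/C)$.

Choose $A$ so large that both probabilities are at most $8^{-n}$. By the Borel--Cantelli lemma, almost
surely for all large $n$, every $t_0\in4^{-n}\mathbb Z\cap[0,t]$ has a good index $j\in(n,2n]$.

{\it Step 3: Almost every visited point carries local time.}
Let $x=Z_s$ with $s\le t$. For large $n$, take the grid point $t_0$ with $t_0\le s<t_0+4^{-n}$ and a
good index $j$ for it. Then $J_j\subset[0,t']$. The density $\rho_{J_j}$ has total mass $\delta_j$ and
vanishes outside the ball of radius $2A\delta_j^{1/4}$ around $x$. By the Cauchy--Schwarz inequality, it
is positive on a set of volume at least
\[
  \frac{\delta_j^2}{A\delta_j^{5/4}}=\frac{(\delta_j^{1/4})^3}A .
\]
Thus $\{\rho_{[0,t']}>0\}$ has positive upper density at every point of $Z([0,t])$. By the Lebesgue
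density theorem, $\rho_{[0,t']}(x)>0$ for almost every $x\in Z([0,t])$.

{\it Step 4: From almost every point to the origin.}
Choose $\eps_i\to0$ such that $\int_0^{t'}\varphi_{\eps_i}(Z_s)\,\dd s\to L_{t'}$ almost surely. Let
${\mathcal B}$ be the Borel set of continuous paths $z:[0,t']\to\R^3$ that vanish somewhere in $[0,t]$
and satisfy $\int_0^{t'}\varphi_{\eps_i}(z_s)\,\dd s\to0$. We have
$\rho_{[0,t']}*\varphi_{\eps_i}\to\rho_{[0,t']}$ almost everywhere. So Step~3 and Fubini's theorem give
$\P(Z-x\in{\mathcal B})=0$ for almost every $x$.

By Girsanov's theorem, adding a constant to $U^1$ changes its law on $[0,t']$ to an equivalent one.
Since $U^1$ is independent of the other modes, $Z-x$ and $Z$ have equivalent laws on $[0,t']$. Hence
$\P(Z\in{\mathcal B})=0$, which is \eqref{eqn:support}.
\end{proof}

\subsection{Convergence of the end-to-end vector}

Let $Z_N:=N^{-1/2}R$, considered as a process in the accelerated time.

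\begin{lem}\label{lem:process}
For every $t>0$, we have $Z_N\tod Z$ in $C([0,t],\R^3)$.
\end{lem}

\begin{proof}
{\it Step 1: Finite-dimensional distributions.}
By \eqref{eqn:modes},
\[
  \dd U^k_N=-\lambda_{k,N}(U^k_N+\Xi^k_N)\,\dd t+\sqrt{2\lambda_{k,N}}\,\dd\beta^k
\]
with independent standard Brownian motions $\beta^k$. For a centered function $F$ of a stationary
reversible process, the spectral theorem gives the well-known bound (cf.\ \cite{KV})
\[
  \E\Big(\int_0^tF\,\dd s\Big)^2\le2t\,\sup_f\frac{\av{Ff}^2}{\EE(f)} .
\]
For the coordinates of $\Xi^k_N$, the supremum tends to zero by Lemmas~\ref{lem:BG} and~\ref{lem:dec}.
Solving the linear equation and integrating by parts, we see that $U^k_N(t)$ differs by $o(1)$ in $L^2$
from the Ornstein--Uhlenbeck process with the same initial value, rate and noise. Together with the
central limit theorem for the initial values, this gives the joint convergence of the
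finite-dimensional distributions of $U^1_N,\dots,U^K_N$.

Now $Z_N=\sum_{k\le N}z_{k,N}U^k_N$, where $z_{k,N}\to(1,e_k)$ and $\sum_kz_{k,N}^2=1$. So the terms with
$k>K$ have variance tending to $\sum_{k>K}(1,e_k)^2$ in each coordinate. Letting $K\to\infty$ completes
this step.

{\it Step 2: Tightness.}
Let $0<\delta\le1$ and $n:=\lceil N\sqrt\delta\rceil$. Put
\[
  Z':=N^{-1/2}\sum_{i=1}^N\min\Big(1,\frac in,\frac{N+1-i}n\Big)\,Y^i .
\]
At most $2N\sqrt\delta$ of the weights differ from one. By the Marcinkiewicz--Zygmund inequality,
$\E|Z_N-Z'|^8\le C\delta^2$. For each coordinate of $Z'$, the function $\Gamma$ is constant and at most
$2N/n\le2\delta^{-1/2}$.

Following \cite{LZ}, we apply It\^o's formula to $Z'$ on $[s,s+\delta]$, once for the process and once
for its time reversal. The drift terms cancel when the two formulas are subtracted. So
$2(Z'_{s+\delta}-Z'_s)$ is the difference of two centered Gaussian vectors whose coordinates have
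variance at most $4\sqrt\delta$. Altogether $\E|Z_N(s+\delta)-Z_N(s)|^8\le C\delta^2$, and Kolmogorov's
criterion gives tightness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}

Let $t>0$ be a continuity point of the law of $T_\infty$.

\paragraph{Upper bound for the closing time.}
Fix $\kappa<\infty$. For large $N$ we have $a\ge\kappa/(8\pi\sqrt N)$, and $T$ decreases in $a$. So
Theorem~\ref{thm:inter} gives $\limsup\P(T>t)\le\P(T_\kappa\ge t)$. By
Proposition~\ref{prop:support}, the right-hand side tends to $\P(T_\infty\ge t)=\P(T_\infty>t)$ as
$\kappa\to\infty$.

\paragraph{Lower bound for the closing time.}
Fix $\delta>0$. For large $N$ we have $a/\sqrt N<\delta$. By Lemma~\ref{lem:process},
\[
  \liminf_{N\to\infty}\P(T>t)\ge\liminf_{N\to\infty}\P\Big(\min_{[0,t]}|Z_N|>\delta\Big)
  \ge\P\Big(\min_{[0,t]}|Z|>\delta\Big).
\]
The right-hand side tends to $\P(T_\infty>t)$ as $\delta\to0$.

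The variable $T_\infty\le T_1$ is finite, so we have proved that $T\tod T_\infty$. The means converge as
well, by \eqref{eqn:meanbound} and Lemma~\ref{lem:var}.

\subsection{Proof of Theorem~\ref{thm:constant}}

By Proposition~\ref{prop:stieltjes}, the function $c$ is continuous and strictly decreasing on
$[0,\infty)$. Proposition~\ref{prop:support} and dominated convergence give
$c(\kappa)\to\E T_\infty=c(\infty)$ as $\kappa\to\infty$. Moreover $c(\infty)>0$, since $Z$ is continuous
and $Z_0\ne0$ almost surely.

It suffices to check the formula for $\E\tau$ along subsequences on which $\kappa_N$ converges in
$[0,\infty]$. There it follows from Theorems~\ref{thm:small}, \ref{thm:inter} and~\ref{thm:large}, the
continuity of $c$, and the fact that $t_\ast=o(N^2)$ when $\kappa_N\to\infty$.

\end{document}
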